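\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Bi}{\operatorname{Bi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BigO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\begin{document}

\title[Resolvent asymptotics for generalised Airy operators]{Resolvent asymptotics for all generalised Airy operators with empty spectrum}
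\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A = -\partial_x + W(x)$ in $L^2(\R)$, where $W \ge 0$ is locally integrable. Assuming only that $A$ has empty spectrum, we prove that $\|(A-\la)^{-1}\|$ is asymptotically equal to an explicit Muckenhoupt constant as $\la \to +\infty$ outside a set of finite measure. The exceptional set cannot be removed, and our remainder estimate is sharp up to an arbitrarily small power of a logarithm in the exponent. For even, eventually monotone $W$, with no condition on regularity or on the rate of growth, there is no exceptional set and the norm is given by a single integral with a super-exponentially small relative error. We also extend the formula of Arnal and Siegl to non-even potentials, and we determine the resolvent norm of the complex Airy operator up to an exponentially small absolute error.
\end{abstract}

\maketitle

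\section{Introduction}
\label{sec:intro}

The complex Airy operator $A_0 = -\partial_x^2 + ix$ in $L^2(\R)$ has no spectrum, yet its resolvent is very large in the right half-plane (see \cite[Ch.~14]{Helffer} and \cite[App.~B]{GHH}). Refining two-sided bounds of Martinet, Bordeaux Montrieux \cite[Cor.~1.4]{BM} proved that
\begin{equation}\label{eq:BM}
\|(A_0-\la)^{-1}\| = \sqrt{\tfrac{\pi}{2}}\, \la^{-\frac14} \exp\big(\tfrac43 \la^{\frac32}\big) \big(1+\BigO(\la^{-\frac32})\big), \quad \la \to +\infty.
\end{equation}
Up to a Fourier transform, $A_0$ is the case $W(x) = x^2$ of the generalised Airy operator
\begin{equation*}
A = -\partial_x + W(x), \qquad W \ge 0.
\end{equation*}
These operators serve as models for the pseudospectra of Schr\"odinger operators with complex potentials \cite{AS-Schr} and of damped wave equations \cite{Arnal}. Put
\begin{equation}\label{eq:f}
f_\la(x) := \int_0^x (\la - W(t)) \dd t, \quad x \in \R.
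\end{equation}
The main theorem of Arnal and Siegl \cite[Thm.~4.2]{AS} reads
\begin{equation}\label{eq:AS}
\|(A-\la)^{-1}\| = \sqrt{\pi}\, W'(x_\la)^{-\frac12} e^{2 f_\la(x_\la)} (1+o(1)), \quad \la \to +\infty,
\end{equation}
where $W(x_\la) = \la$, $x_\la > 0$. It requires $W$ to be even, locally bounded and divergent at infinity. For large $x$ it also requires $W \in C^2$ and, with some $\nu \ge -1$,
\begin{equation}\label{eq:AS.asm}
0 < W'(x) \lesssim W(x) x^\nu, \qquad |W''(x)| \lesssim W'(x) x^\nu, \qquad x^\nu W'(x)^{-\frac12} = o(1).
\end{equation}
The purpose of this paper is to find the asymptotics without these hypotheses, and to replace the $o(1)$ by essentially optimal remainders.

Our first result, Theorem~\ref{thm:gen}, applies to \emph{every} $0 \le W \in L^1_\loc(\R)$ for which $\sigma(A) = \emptyset$, in particular whenever $W \to +\infty$ at infinity. Let
\begin{equation}\label{eq:B}
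B(\la) := \sup_{c \in \R} \Big( \int_{-\infty}^c e^{-2f_\la(x)} \dd x \int_c^{\infty} e^{2 f_\la(y)} \dd y \Big)^{\frac12}
\end{equation}
and let $L(\la)$ be the right derivative of the convex function $\log B$; it tends to $+\infty$. The weighted Hardy inequality \cite{Muck} places $\|(A-\la)^{-1}\|$ between $B(\la)$ and $2B(\la)$. We show that, for every $\eps > 0$,
\begin{equation}\label{eq:intro.gen}
\|(A-\la)^{-1}\| = B(\la) \Big( 1 + \BigO\Big( \exp\Big( - \frac{L(\la)}{(\log L(\la))^{1+\eps}} \Big) \Big) \Big)
\end{equation}
as $\la \to +\infty$ outside a set of finite Lebesgue measure. This is false for $\eps = 0$. Moreover, on the exceptional set the ratio $\|(A-\la)^{-1}\|/B(\la)$ can approach $2$ (Propositions~\ref{prop:ex.mon} and~\ref{prop:ex.even}).

Our second result, Theorem~\ref{thm:mon}, concerns eventually monotone potentials and holds for all large $\la$. For even $W$ it states that
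\begin{equation}\label{eq:intro.even}
\|(A-\la)^{-1}\| = \Big( 1 + \BigO\big( f_\la(x_\la) e^{-4 f_\la(x_\la)} \big) \Big) \int_{-x_\la}^{\infty} e^{2 f_\la(x)} \dd x, \quad \la \to +\infty.
\end{equation}
Here $W$ may have jumps and flat pieces, and it may diverge at any rate. For $W$ not necessarily even, with turning points $x_- < 0 < x_+$, the condition $W'' = o(|W'|^{3/2})$, which is weaker than \eqref{eq:AS.asm}, yields
\begin{equation}\label{eq:intro.gauss}
\|(A-\la)^{-1}\| = \frac{\sqrt{\pi}}{|W'(x_-) W'(x_+)|^{\frac14}} \exp\Big( \int_{x_-}^{x_+} (\la - W(t)) \dd t \Big) (1+o(1)).
\end{equation}
In this class, which contains all potentials of \cite{AS}, the \emph{absolute} error in our integral formula tends to zero, and we find its exact exponential order (Corollary~\ref{cor:gauss}). For instance, \eqref{eq:BM} improves to
\begin{equation}\label{eq:intro.Bi}
\|(A_0-\la)^{-1}\| = 2^{-\frac13} \pi \Bi(2^{\frac23} \la) + \BigO\big( \la^{\frac54} \exp(-\tfrac43 \la^{\frac32}) \big), \quad \la \to +\infty,
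\end{equation}
where $\Bi$ is the Airy function of the second kind.

Besides \cite{AS}, the closest earlier work is \cite{BM}. There a semi-classical analogue of \eqref{eq:intro.gauss} is obtained for smooth symbols, with relative error $\BigO(h)$, from a Grushin problem which isolates a rank one part of the resolvent. The method of \cite{AS} was recently adapted to the Airy--Dirac operator in \cite{ANS}, again with a power-like relative error. Solvability and compactness for $-\partial_x + W$ with locally integrable $W$ are studied in \cite{LS}. Since $(A-\la)^*(A-\la)$ is a Witten Laplacian, our formulas are also related to Arrhenius and Eyring--Kramers laws, see \cite{LNV} for non-Morse phases. In that setting a fixed phase is multiplied by a large parameter, whereas the shape of $f_\la$ keeps changing with $\la$.

The proof of \eqref{eq:intro.gen} uses no information on turning points. It has three steps:
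\begin{enumerate}[wide]
\item in Lemma~\ref{lem:band}, we show that the part of the resolvent kernel lying in a band $\ell \le y - x \le 2\ell$ has norm at most $B(\la)$, with constant one;
\item in Proposition~\ref{prop:three}, we bound the rest of the kernel by the resolvents at two neighbouring values of $\la$;
\item by convexity of $\log B$, this rest is negligible unless $L$ grows by a fixed factor near $\la$, which can happen only on a small set.
\end{enumerate}
The operators in the first step are of Hardy--Steklov type, and their norms are known up to constants \cite{HS}. The idea of the last step is borrowed from Wiman--Valiron theory \cite{Hayman}. The Laplace argument behind \eqref{eq:intro.gauss} is the one used for densities with Gaussian tails in \cite{BKR}.

Section~\ref{sec:prelim} contains notation and standard facts, and Section~\ref{sec:asm} the hypotheses on $W$. General potentials are treated in Section~\ref{sec:gen} and eventually monotone ones in Section~\ref{sec:mon}. The examples showing optimality are constructed in Section~\ref{sec:remarks}.

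\section{Notation and preliminaries}
\label{sec:prelim}

The symbols $\|\cdot\|$ and $\langle \cdot, \cdot \rangle$ refer to $L^2(\R)$. For a set $E$, $\chi_E$ is its indicator and $|E|$ its Lebesgue measure. We write $a \lesssim b$ if $a \le Cb$ with $C$ independent of the asymptotic parameter, and $a \approx b$ if $a \lesssim b \lesssim a$. A positive function $F$ is regularly varying with index $r$ if $F(t\la)/F(\la) \to t^r$ as $\la \to +\infty$ for all $t > 0$.

\subsection{Integral operators and Schur's test}
Let $T_k v(x) := \int_\R k(x,y) v(y) \dd y$. We use the following standard facts.
\begin{itemize}
\item If $|k| \le \tilde k$, then $\|T_k\| \le \|T_{\tilde k}\|$.
\item If $|k(x,y)| \le h(y-x)$, then $\|T_k\| \le \|h\|_{L^1}$ (Young's inequality).
\item $\|T_k\|^2 \le \iint |k|^2$ (the Hilbert--Schmidt bound).
\item If $k \ge 0$ and there are functions $p, q > 0$ with $\int k(x,y) q(y) \dd y \le \alpha p(x)$ and $\int k(x,y) p(x) \dd x \le \beta q(y)$, then $\|T_k\|^2 \le \alpha\beta$ (Schur's test).
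\end{itemize}

\subsection{Basic properties of generalised Airy operators}
For $0 \le W \in L^1_\loc(\R)$, let
\begin{equation*}
Au := -u' + Wu, \quad \Dom(A) := \{ u \in L^2(\R) \cap W^{1,1}_\loc(\R) : -u' + Wu \in L^2(\R) \}.
\end{equation*}
For locally bounded $W$ this is the operator of \cite{AS}. With $f_\la$ from \eqref{eq:f}, we set
\begin{gather*}
k_\la(x,y) := e^{f_\la(y) - f_\la(x)} \chi_{\{x<y\}}, \qquad \omega(t) := \inf_{x \in \R} \int_x^{x+t} W(s) \dd s, \quad t \ge 0, \\
U_\la(c) := \int_{-\infty}^c e^{-2f_\la(x)} \dd x, \qquad V_\la(c) := \int_c^\infty e^{2f_\la(y)} \dd y .
\end{gather*}
Thus, for real $\la$,
\begin{equation}\label{eq:B.k}
B(\la)^2 = \sup_{c \in \R} U_\la(c) V_\la(c) = \sup_{c \in \R} \iint_{x<c<y} k_\la(x,y)^2 \dd x \dd y .
\end{equation}
We also write
\begin{equation*}
N(\la) := \|(A-\la)^{-1}\|, \qquad F(\la) := \sup_{x \le y} \big( f_\la(y) - f_\la(x) \big) = \sup_{t \ge 0} \big( \la t - \omega(t) \big).
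\end{equation*}
The next statement is standard, and part (ii) is the weighted Hardy inequality of \cite{Muck}. We include the short proof.

\begin{proposition}\label{prop:basic}
Let $0 \le W \in L^1_\loc(\R)$ and suppose that $\omega(t)/t \to +\infty$ as $t \to +\infty$. Then:
\begin{enumerate}[\upshape (i)]
\item $\sigma(A) = \emptyset$, and $(A-\la)^{-1} = T_{k_\la}$ and $N(\la) = N(\Re\la)$ for all $\la \in \C$;
\item $0 < B(\la) \le N(\la) \le 2B(\la) < \infty$ for all $\la \in \R$;
\item $\log B$ is non-decreasing and convex on $\R$, and its right derivative $L(\la)$ tends to $+\infty$ as $\la \to +\infty$; also $F(\la)/\la \to +\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $|k_\la(x,x+t)| \le e^{t \Re\la - \omega(t)}$, which decays faster than any exponential. Hence $T_{k_\la}$ is bounded. For $v \in L^2(\R)$, the function $u = T_{k_\la} v$ is locally absolutely continuous and solves $-u' + (W-\la)u = v$. The solutions of the homogeneous equation are the multiples of $e^{-f_\la}$, whose modulus diverges at $+\infty$. So $A - \la$ is also injective. Conjugation by $e^{ix\Im\la}$ gives the last claim.

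(ii) By \eqref{eq:B.k},
\begin{equation}\label{eq:B.upper}
B(\la)^2 \le \int_0^\infty t e^{2\la t - 2\omega(t)} \dd t \le e^{2F(\la+1)} \int_0^\infty t e^{-2t} \dd t = \tfrac14 e^{2F(\la+1)} < \infty.
\end{equation}
For $v = e^{f_\la} \chi_{(c,\infty)}$ we have $\|v\|^2 = V_\la(c)$ and $T_{k_\la} v = V_\la(c) e^{-f_\la}$ on $(-\infty,c)$. This gives $N \ge B$. For the upper bound take $p = e^{-f_\la} V_\la^{1/2}$ and $q = e^{f_\la} V_\la^{-1/2}$ in Schur's test. Then $\int k_\la(x,y) q(y) \dd y = 2p(x)$ and, using $U_\la V_\la \le B^2$ twice,
\begin{equation*}
\int k_\la(x,y) p(x) \dd x \le B e^{f_\la(y)} \int_{-\infty}^y U_\la' U_\la^{-\frac12} \dd x = 2B e^{f_\la(y)} U_\la(y)^{\frac12} \le 2B^2 q(y).
\end{equation*}

(iii) Since
\begin{equation}\label{eq:tilt}
k_\la(x,y) = e^{(\la-\mu)(y-x)} k_\mu(x,y),
\end{equation}
each integral in \eqref{eq:B.k} is non-decreasing in $\la$ and, by H\"older's inequality, log-convex. The supremum inherits both properties. For $r, \la > 0$ we have $B(\la)^2 \ge e^{2\la r} U_0(0) V_0(r)$ and $F(\la) \ge \la r - \omega(r)$. Therefore $\log B(\la)/\la$ and $F(\la)/\la$ diverge, and by convexity so does $L(\la)$.
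\end{proof}

From now on $\la$ is real.

\section{Assumptions}
\label{sec:asm}

We work with two classes of potentials.

\begin{assumption}\label{asm:gen}
$W \in L^1_\loc(\R)$, $W \ge 0$, and $\omega(t)/t \to +\infty$ as $t \to +\infty$.
\end{assumption}

\begin{assumption}\label{asm:mon}
$W \in L^\infty_\loc(\R)$, $W \ge 0$, and $W(x) \to +\infty$ as $|x| \to +\infty$. For some $x_0 > 0$, $W$ is non-increasing on $(-\infty,-x_0)$ and non-decreasing on $(x_0,+\infty)$.
\end{assumption}

\begin{remark}\label{rmk:asm}
\begin{enumerate}[\upshape (i), wide]
\item If $W \ge K$ outside $[-r,r]$, then $\omega(t) \ge K(t-2r)$. Hence every $0 \le W \in L^1_\loc(\R)$ which diverges at infinity satisfies Assumption~\ref{asm:gen}. In particular, Assumption~\ref{asm:mon} implies Assumption~\ref{asm:gen}.
\item For $0 \le W \in L^1_\loc(\R)$, Assumption~\ref{asm:gen} is \emph{equivalent} to $\sigma(A) = \emptyset$. One direction is Proposition~\ref{prop:basic}. For the other, $S_t v(x) := \exp(-\int_x^{x+t} W) v(x+t)$ defines a $C_0$-semigroup with $\|S_t\| = e^{-\omega(t)}$. For $\la < 0$, the proof of Proposition~\ref{prop:basic}~(i) needs only $W \ge 0$, so $\int_0^\infty e^{\la t} S_t \dd t = T_{k_\la} = (A-\la)^{-1}$. Thus $-A$ is the generator. Suppose that $\sigma(A) = \emptyset$. The resolvent norm is constant on vertical lines, so it is bounded on every left half-plane. By the Gearhart--Pr\"uss theorem \cite[Thm.~V.1.11]{EN}, a $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded on the open right half-plane. Applied to $e^{at} S_t$, this gives $e^{-\omega(t)} = \BigO(e^{-at})$ for every $a > 0$.
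\end{enumerate}
\end{remark}

\begin{example}\label{ex:basic}
\begin{enumerate}[\upshape (i), wide]
\item Assumption~\ref{asm:mon} holds for $\lfloor |x| \rfloor$, for $\exp(e^{|x|})$ and for $x^2 + e^x$. None of these is covered by \eqref{eq:AS}.
\item Let $0 \le W \in L^1_\loc(\R)$ and $W(x) = c_\pm |x|^p (1+o(1))$ as $x \to \pm\infty$, with $c_\pm, p > 0$. Comparison with the homogeneous potential gives $\omega(t) = \gamma t^{p+1}(1+o(1))$ for some $\gamma > 0$.
\item The potential $W(x) = x^2 \sin^2 x$ has arbitrarily large zeros but satisfies Assumption~\ref{asm:gen}. Indeed, $\int_x^{x+t} s^2 \cos(2s) \dd s = \BigO(1+x^2+t^2)$ and $\int_x^{x+t} s^2 \dd s \gtrsim t(x^2+t^2)$, so that $\omega(t) = \frac{1}{24} t^3 (1+o(1))$.
\end{enumerate}
\end{example}

\section{The norm of the resolvent for general potentials}
\label{sec:gen}

\subsection{Statement of the result}

\begin{theorem}\label{thm:gen}
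Let $W$ satisfy Assumption~\ref{asm:gen}, let $B$ be as in \eqref{eq:B} and let $L$ be the right derivative of $\log B$.
\begin{enumerate}[\upshape (i)]
\item For all $\la \in \R$ and $\delta > 0$,
\begin{equation}\label{eq:gen.1}
0 \le \|(A-\la)^{-1}\| - B(\la) \le 4 \sqrt{B(\la-2\delta) B(\la+\delta)}.
\end{equation}
\item For every $\eps > 0$ there is a set $E \subset (0,\infty)$ with $|E| < \infty$ such that, for all sufficiently large $\la \notin E$,
\begin{equation}\label{eq:gen.2}
0 \le \frac{\|(A-\la)^{-1}\|}{B(\la)} - 1 \le \exp\Big( - \frac{L(\la)}{(\log L(\la))^{1+\eps}} \Big).
\end{equation}
\item If $F$ is regularly varying, then no exceptional set is needed: for some $\theta < 1$,
\begin{equation}\label{eq:gen.3}
\|(A-\la)^{-1}\| = B(\la) + \BigO(B(\la)^\theta), \quad \la \to +\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}
Suppose that $\omega(t) = \gamma t^{p+1}(1+o(1))$ with $\gamma, p > 0$. Its Legendre transform then satisfies $F(\la) = \gamma' \la^{1+1/p}(1+o(1))$ with $\gamma' > 0$. Hence \eqref{eq:gen.3} holds for the potentials in Example~\ref{ex:basic}~(ii) and~(iii), whatever the number of their turning points.
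\end{example}

\subsection{Proof of Theorem~\ref{thm:gen}}

\subsubsection{The kernel on a band}
The factor $2$ in Proposition~\ref{prop:basic}~(ii) disappears when $y - x$ is confined to a dyadic interval.

\begin{lemma}\label{lem:band}
Let $W$ satisfy Assumption~\ref{asm:gen}, let $\la \in \R$, $\ell \ge 0$, and put $k_{\la,\ell}(x,y) := k_\la(x,y) \chi_{[\ell,2\ell]}(y-x)$. Then $\|T_{k_{\la,\ell}}\| \le B(\la)$.
\end{lemma}

\begin{proof}
For $v \in L^2(\R)$, the Cauchy--Schwarz inequality gives
\begin{equation*}
|T_{k_{\la,\ell}} v(x)|^2 \le e^{-2f_\la(x)} V_\la(x+\ell) \int_{x+\ell}^{x+2\ell} |v(y)|^2 \dd y.
\end{equation*}
We integrate in $x$ and exchange the order of integration:
\begin{equation*}
\|T_{k_{\la,\ell}} v\|^2 \le \int_\R |v(y)|^2 \int_{y-2\ell}^{y-\ell} e^{-2f_\la(x)} V_\la(x+\ell) \dd x \dd y .
\end{equation*}
In the inner integral $x + \ell \ge y - \ell$, and $V_\la$ is decreasing. That integral is therefore at most $U_\la(y-\ell) V_\la(y-\ell) \le B(\la)^2$.
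\end{proof}

\subsubsection{The kernel outside the band}

\begin{proposition}\label{prop:three}
Let $W$ satisfy Assumption~\ref{asm:gen}. For $\la \in \R$, $\delta > 0$ and $\ell \ge 0$,
\begin{equation}\label{eq:three}
N(\la) \le B(\la) + 2e^{2\delta\ell} B(\la-2\delta) + 2e^{-2\delta\ell} B(\la+\delta).
\end{equation}
\end{proposition}

\begin{proof}
Use \eqref{eq:tilt} with $\mu = \la - 2\delta$ where $y - x < \ell$, and with $\mu = \la + \delta$ where $y - x > 2\ell$. This yields the pointwise inequality
\begin{equation*}
0 \le k_\la \le k_{\la,\ell} + e^{2\delta\ell} k_{\la-2\delta} + e^{-2\delta\ell} k_{\la+\delta}.
\end{equation*}
The claim follows from Lemma~\ref{lem:band} and Proposition~\ref{prop:basic}~(i),~(ii).
\end{proof}

\subsubsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
The lower bounds are contained in Proposition~\ref{prop:basic}~(ii).

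(i) As $B$ is non-decreasing, there is $\ell \ge 0$ with $e^{4\delta\ell} = B(\la+\delta)/B(\la-2\delta)$. With this $\ell$, \eqref{eq:three} becomes \eqref{eq:gen.1}.

(ii) Let $q := 3/2$ and, for $j \in \N$,
\begin{equation*}
I_j := \{ \la > 0 : q^j \le L(\la) < q^{j+1} \}, \qquad \delta_j := j^{-1-\frac{\eps}{2}}.
\end{equation*}
The function $L$ is finite, non-decreasing and divergent. So the $I_j$ are bounded intervals (possibly empty or degenerate) which cover a neighbourhood of $+\infty$. Let $E_j$ be the set of $\la \in I_j$ with $[\la-2\delta_j, \la+\delta_j] \not\subset I_j$, and let $E := \bigcup_j E_j$. Then $|E| \le 3\sum_j \delta_j < \infty$.

For $\la \in I_j \setminus E_j$, integrating $L$ gives
\begin{equation*}
B(\la-2\delta_j) \le e^{-2\delta_j q^j} B(\la), \qquad B(\la+\delta_j) \le e^{\frac32 \delta_j q^j} B(\la).
\end{equation*}
Hence, by \eqref{eq:gen.1},
\begin{equation*}
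\frac{N(\la)}{B(\la)} - 1 \le 4 \exp\big(-\tfrac14 \delta_j q^j\big) \le 4 \exp\big(-\tfrac16 \delta_j L(\la)\big).
\end{equation*}
Since $j \le \log L(\la)/\log q$, we have $\delta_j \gtrsim (\log L(\la))^{-1-\eps/2}$. As $L(\la) \to +\infty$, \eqref{eq:gen.2} follows for large $\la$.

(iii) Let $\la > 0$ and let $x < y$ satisfy $f_\la(y) - f_\la(x) > 2$. Because $f_\la' \le \la$, we have $y - x > 2/\la$ and
\begin{equation*}
k_\la \ge e^{f_\la(y) - f_\la(x) - 2} \quad \text{on } (x, x+1/\la) \times (y-1/\la, y).
\end{equation*}
Take $c = (x+y)/2$ in \eqref{eq:B.k}, and then the supremum over $x$ and $y$. Together with \eqref{eq:B.upper}, this gives for large $\la$
\begin{equation*}
F(\la) - 2 - \log\la \le \log B(\la) \le F(\la+1).
\end{equation*}
The function $F$ is non-decreasing and regularly varying, and $F(\la)/\la \to +\infty$. So its index satisfies $r \ge 1$, and $\log B(\la) = F(\la)(1+o(1))$. Fix $\eta \in (0,\frac12)$ so small that
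\begin{equation*}
\theta_0 := \tfrac12 \big( (1-2\eta)^r + (1+\eta)^r \big) < 1.
\end{equation*}
This is possible because $\theta_0 = 1 - r\eta/2 + \BigO(\eta^2)$. With $\delta = \eta\la$, the right-hand side of \eqref{eq:gen.1} equals $B(\la)^{\theta_0 + o(1)}$. Thus \eqref{eq:gen.3} holds for every $\theta \in (\theta_0,1)$.
\end{proof}

\section{The norm of the resolvent for eventually monotone potentials}
\label{sec:mon}

\subsection{Statement of the result}
Let $W$ satisfy Assumption~\ref{asm:mon} and let $\la$ be large. We define the turning points
\begin{equation*}
x_- := \inf\{x < -x_0 : W(x) < \la\}, \qquad x_+ := \sup\{x > x_0 : W(x) < \la\}.
\end{equation*}
Then $x_\pm \to \pm\infty$ as $\la \to +\infty$. The function $f_\la$ increases on $[x_-,x_+]$ and is non-increasing on the two complementary half-lines. Consequently
\begin{equation*}
F(\la) = f_\la(x_+) - f_\la(x_-) = \int_{x_-}^{x_+} (\la - W(t)) \dd t .
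\end{equation*}
The widths of the two extrema of $f_\la$ are measured by
\begin{equation*}
m_- := \int_{-\infty}^{x_+} e^{2(f_\la(x_-) - f_\la(x))} \dd x, \qquad m_+ := \int_{x_-}^{\infty} e^{2(f_\la(y) - f_\la(x_+))} \dd y,
\end{equation*}
and the main term will be
\begin{equation}\label{eq:M}
M(\la) := \big( U_\la(x_+) V_\la(x_-) \big)^{\frac12} = \sqrt{m_- m_+}\, e^{F(\la)}.
\end{equation}
In contrast with \eqref{eq:B}, the two intervals of integration now overlap.

\begin{theorem}\label{thm:mon}
Let $W$ satisfy Assumption~\ref{asm:mon}. Then, as $\la \to +\infty$,
\begin{equation}\label{eq:mon}
\|(A-\la)^{-1}\| = M(\la) \Big( 1 + \BigO\Big( \Big( \frac{m_+}{m_-} + \frac{m_-}{m_+} \Big) F(\la) e^{-2F(\la)} \Big) \Big).
\end{equation}
In particular, if $W$ is even, then \eqref{eq:intro.even} holds with $x_\la := x_+$.
\end{theorem}

\begin{corollary}\label{cor:gauss}
Let $W$ satisfy Assumption~\ref{asm:mon}. Suppose that, for $|x| > x_0$, $W$ is of class $C^2$ and $W'(x) \ne 0$, and that
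\begin{equation}\label{eq:flat}
W''(x) = o\big(|W'(x)|^{\frac32}\big), \quad |x| \to +\infty.
\end{equation}
Then \eqref{eq:intro.gauss} holds as $\la \to +\infty$, and
\begin{equation}\label{eq:abs}
\|(A-\la)^{-1}\| = M(\la) - \exp\big( -F(\la)(1+o(1)) \big).
\end{equation}
\end{corollary}

The last two conditions in \eqref{eq:AS.asm} imply \eqref{eq:flat}, so the corollary contains \eqref{eq:AS}. Formula \eqref{eq:abs} also shows that the constant $2$ in the exponent in \eqref{eq:mon} cannot be increased for any potential in this class.

\begin{example}\label{ex:mon}
All asymptotics below refer to $\la \to +\infty$.
\begin{enumerate}[\upshape (i), wide]
\item Let $W(x) = x^2$ and $z := 2^{2/3}\la$. Then $F(\la) = \frac43 \la^{3/2} = \frac23 z^{3/2}$ and
\begin{equation*}
M(\la) = 2^{-\frac13} \int_{-\sqrt z}^\infty e^{zt - t^3/3} \dd t .
\end{equation*}
By \cite[Eq.~9.5.3]{DLMF}, $\pi\Bi(z) = \int_0^\infty \big( e^{zt - t^3/3} + \sin(zt + t^3/3) \big) \dd t$. This is the real part of the integral of $e^{zt - t^3/3}$ from $i\infty$ through $0$ to $+\infty$. Moving the vertical half-line to $\Re t = -\sqrt z$, we obtain
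\begin{equation*}
\pi\Bi(z) = 2^{\frac13} M(\la) + e^{-\frac23 z^{3/2}} \int_0^\infty e^{-\sqrt z s^2} \sin(s^3/3) \dd s .
\end{equation*}
Since $MFe^{-2F} \approx \la^{5/4} e^{-F}$, Theorem~\ref{thm:mon} gives \eqref{eq:intro.Bi}.

\item Let $W(x) = |x|^p$, $p > 0$, and $\Lambda := \la^{1+1/p}$. Then
\begin{equation*}
M(\la) = \la^{\frac1p} \int_{-1}^\infty \exp\Big( 2\Lambda \Big( t - \frac{t|t|^p}{p+1} \Big) \Big) \dd t .
\end{equation*}
The remainder in \eqref{eq:mon} is exponentially small in $\Lambda$. So the classical Laplace method \cite[Ch.~3]{Olver} provides a complete expansion of the norm in powers of $\Lambda^{-1}$, which begins
\begin{equation*}
N(\la) = \sqrt{\frac{\pi}{p}}\, \la^{\frac{1-p}{2p}} e^{\frac{2p}{p+1}\Lambda} \Big( 1 + \frac{(p-1)(2p+1)}{48p\,\Lambda} + \BigO(\Lambda^{-2}) \Big).
\end{equation*}

\item Let $W(x) = x^p$ for $x \ge 0$ and $W(x) = |x|^q$ for $x < 0$, with $p, q > 0$. Then
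\begin{equation*}
N(\la) = \frac{\sqrt\pi}{(pq)^{\frac14}}\, \la^{\frac{1-p}{4p} + \frac{1-q}{4q}} \exp\Big( \frac{p}{p+1} \la^{1+\frac1p} + \frac{q}{q+1} \la^{1+\frac1q} \Big) (1+o(1)).
\end{equation*}
\end{enumerate}
\end{example}

\subsection{Proof of Theorem~\ref{thm:mon}}
In the rest of this section Assumption~\ref{asm:mon} holds, $\la$ is large, and we omit $\la$ from the notation. The error will be expressed through
\begin{gather*}
\rho_- := \int_{-\infty}^{x_-} e^{f(x_-) - f(x)} \dd x, \qquad \rho_+ := \int_{x_+}^\infty e^{f(y) - f(x_+)} \dd y, \\
D := \iint_{x_- < y < x < x_+} e^{2(f(y) - f(x))} \dd x \dd y .
\end{gather*}
Replacing $W(x)$ by $W(-x)$ interchanges $|x_-|, m_-, \rho_-$ with $x_+, m_+, \rho_+$ and preserves $F$ and $D$. It is therefore enough to prove one-sided statements for the sign $+$.

\subsubsection{The upper and lower bounds}

\begin{proposition}\label{prop:two.sided}
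We have
\begin{equation}\label{eq:two.sided}
M - \frac{D}{M} \le N \le \big( M^2 - D + \rho_-^2 + \rho_+^2 \big)^{\frac12}.
\end{equation}
\end{proposition}

\begin{proof}
Up to a null set, $\{x<y\}$ is the disjoint union of
\begin{gather*}
\Omega_0 := \{x < y,\ x < x_+,\ y > x_-\}, \\
\Omega_- := \{x < y < x_-\}, \qquad \Omega_+ := \{x_+ < x < y\}.
\end{gather*}
Let $T_k = T_0 + T_- + T_+$ be the corresponding decomposition. The integral of $e^{2(f(y)-f(x))}$ over the quadrant $\{x < x_+,\ y > x_-\}$ equals $M^2$, so
\begin{equation}\label{eq:HS}
\iint_{\Omega_0} k^2 = M^2 - D.
\end{equation}

For the lower bound, take $u := e^{-f}\chi_{(-\infty,x_+)}$ and $v := e^{f}\chi_{(x_-,\infty)}$. Then $\|u\|\|v\| = M$ and, by \eqref{eq:HS}, $\langle T_k v, u \rangle = M^2 - D$.

For the upper bound, \eqref{eq:HS} gives $\|T_0\|^2 \le M^2 - D$. By the monotonicity of $W$, we have $k(x,x+t) \le e^{f(x_+ + t) - f(x_+)}$ for $x > x_+$ and $t > 0$. Young's inequality then gives $\|T_+\| \le \rho_+$, and likewise $\|T_-\| \le \rho_-$. The operators $T_0$ and $T_-$ see only the restrictions of a function to $(x_-,\infty)$ and $(-\infty,x_-)$, respectively. Hence $\|T_0 + T_-\|^2 \le \|T_0\|^2 + \|T_-\|^2$. The ranges of $T_0 + T_-$ and $T_+$ lie in $L^2(-\infty,x_+)$ and $L^2(x_+,\infty)$, respectively. Hence $N^2 \le \|T_0 + T_-\|^2 + \|T_+\|^2$, which completes the proof.
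\end{proof}

\subsubsection{The error terms}

\begin{lemma}\label{lem:errors}
As $\la \to +\infty$,
\begin{equation*}
\rho_\pm \le 2m_\pm, \qquad |x_\pm| \lesssim F m_\pm, \qquad D \lesssim F (m_-^2 + m_+^2).
\end{equation*}
\end{lemma}

\begin{proof}
Let $d := x_+ - x_0$. The function $g(t) := f(x_+) - f(x_+ + t)$ is convex on $[-d,\infty)$, with $g(0) = 0$ and $g(-d) \le F$. For $t \ge 0$ convexity gives $g(2t) \ge 2g(t)$, so
\begin{equation*}
\rho_+ = 2\int_0^\infty e^{-g(2t)} \dd t \le 2\int_0^\infty e^{-2g(t)} \dd t \le 2m_+ .
\end{equation*}
For $0 \le t \le d$ it gives $g(-t) \le Ft/d$, so
\begin{equation*}
m_+ \ge \int_0^d e^{-2Ft/d} \dd t = \frac{d(1 - e^{-2F})}{2F} \gtrsim \frac{x_+}{F}.
\end{equation*}

It remains to estimate $D$. The function $\widetilde W := W\chi_{\{|x| > x_0\}}$ is non-increasing on $(-\infty,0]$ and non-decreasing on $[0,\infty)$. Fix $0 < t < x_+ - x_-$ and let $\Phi(y) := \int_y^{y+t} \widetilde W$. Its a.e.\ derivative $\widetilde W(y+t) - \widetilde W(y)$ is non-positive for $y < -t$, non-decreasing on $(-t,0)$ and non-negative for $y > 0$. Thus $\Phi$ is first non-increasing and then non-decreasing, and its maximum on $[x_-, x_+ - t]$ is attained at an end point. With $C := \int_{-x_0}^{x_0} W$, we have
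\begin{equation*}
\Phi(y) - \la t \le f(y) - f(y+t) \le \Phi(y) - \la t + C.
\end{equation*}
It follows that, for $y \in [x_-, x_+ - t]$,
\begin{equation*}
e^{2(f(y) - f(y+t))} \le e^{2C} \big( e^{2(f(x_-) - f(x_- + t))} + e^{2(f(x_+ - t) - f(x_+))} \big).
\end{equation*}
Integration in $y$ and $t$ yields
\begin{equation*}
D \le e^{2C} (x_+ - x_-)(m_- + m_+) \lesssim F (m_- + m_+)^2 . \qedhere
\end{equation*}
\end{proof}

\subsubsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
By Proposition~\ref{prop:two.sided}, Lemma~\ref{lem:errors} and \eqref{eq:M},
\begin{equation*}
\Big| \frac{N}{M} - 1 \Big| \le \frac{D + \rho_-^2 + \rho_+^2}{M^2} \lesssim \frac{m_-^2 + m_+^2}{m_- m_+}\, F e^{-2F}.
\end{equation*}
This is \eqref{eq:mon}. If $W$ is even, then $f$ is odd and $x_- = -x_+$. Hence $m_- = m_+$, $F = 2f(x_+)$ and $M = V(-x_+)$, and we obtain \eqref{eq:intro.even}.
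\end{proof}

\subsection{Proof of Corollary~\ref{cor:gauss}}

\begin{proof}
Let $r(x) := |W'(x)|^{-1/2}$ and $r_\pm := r(x_\pm)$. Condition \eqref{eq:flat} says that $r'(x) \to 0$. Hence $r(x) = o(|x|)$, that is, $x^2|W'(x)| \to +\infty$. For $x > x_0$ put
\begin{equation*}
G(x) := \int_{x_0}^x (W(x) - W(t)) \dd t = \int_{x_0}^x (t - x_0) W'(t) \dd t,
\end{equation*}
and for $x < -x_0$ put $G(x) := \int_x^{-x_0} (W(x) - W(t)) \dd t$. Then $G \ge 0$ and $G(x)/\log|x| \to +\infty$ as $|x| \to +\infty$. In particular, $e^{-2G}$ is integrable. Since $W(x_\pm) = \la$, we have $F \ge G(x_\pm)$, and so
\begin{equation}\label{eq:x.small}
\log|x_\pm| = o(F).
\end{equation}

We next show that
\begin{equation}\label{eq:m.asym}
m_\pm = \sqrt\pi\, r_\pm (1+o(1)).
\end{equation}
Consider $h(t) := f(x_+) - f(x_+ + r_+ t)$ on the half-line $t > -(x_+ - x_0)/r_+$, whose end point tends to $-\infty$. This function is convex and $h(0) = h'(0) = 0$. By the mean value theorem and $r' \to 0$,
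\begin{equation*}
h''(t) = \frac{r(x_+)^2}{r(x_+ + r_+ t)^2} \to 1
\end{equation*}
locally uniformly in $t$. Thus $h(t) \to t^2/2$ locally uniformly. By convexity, $h(t) \ge |t|/4$ for $|t| \ge 1$ and large $\la$. Dominated convergence gives
\begin{equation*}
\widetilde m_+ := \int_{x_0}^\infty e^{2(f(y) - f(x_+))} \dd y = r_+ \int e^{-2h(t)} \dd t = \sqrt\pi\, r_+ (1+o(1)).
\end{equation*}
For $x_- < y < -x_0$ we have $W(y) \le \la$, so $f(x_0) - f(y) \ge G(y)$. As $f$ increases on $[x_-,x_+]$,
\begin{equation*}
0 \le m_+ - \widetilde m_+ \le e^{2(f(x_0) - f(x_+))} \Big( 2x_0 + \int_{-\infty}^{-x_0} e^{-2G(y)} \dd y \Big) \lesssim \frac{\widetilde m_+}{x_+ - x_0}.
\end{equation*}
This proves \eqref{eq:m.asym}.

By Lemma~\ref{lem:errors} and \eqref{eq:m.asym}, $F^{-1} \lesssim m_\pm \lesssim |x_\pm|$. In view of \eqref{eq:x.small}, $m_\pm = e^{o(F)}$. The remainder in \eqref{eq:mon} therefore tends to zero, and \eqref{eq:intro.gauss} follows from \eqref{eq:M} and \eqref{eq:m.asym}.

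To prove \eqref{eq:abs}, note that for every $T > 0$
\begin{equation*}
\liminf_{\la \to +\infty} \frac{D}{r_+^2} \ge \lim_{\la \to +\infty} \iint_{-T<s<t<0} e^{2(h(t) - h(s))} \dd s \dd t = \iint_{-T<s<t<0} e^{t^2 - s^2} \dd s \dd t .
\end{equation*}
The right-hand side is unbounded in $T$, because $\int_{-\infty}^t e^{t^2 - s^2} \dd s \approx |t|^{-1}$ as $t \to -\infty$. Hence $D/m_\pm^2 \to +\infty$. By Lemma~\ref{lem:errors}, $\rho_-^2 + \rho_+^2 \le D/2$ for large $\la$, and \eqref{eq:two.sided} gives
\begin{equation*}
\frac{D}{4M} \le M - N \le \frac{D}{M}.
\end{equation*}
Finally, $m_+^2 \lesssim D \lesssim F(m_-^2 + m_+^2)$ shows that $D = e^{o(F)}$, while $M = e^{F(1+o(1))}$.
\end{proof}

\section{Further remarks}
\label{sec:remarks}

If $W$ is even \emph{and} satisfies Assumption~\ref{asm:mon}, then $N(\la)/B(\la) \to 1$ with no exceptional set. Indeed, Lemma~\ref{lem:errors} gives
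\begin{equation*}
N \ge B \ge V_\la(0) \ge M - x_+ = M\big(1 - \BigO(Fe^{-F})\big),
\end{equation*}
and $N/M \to 1$ by Theorem~\ref{thm:mon}. We now show that neither of the two properties suffices on its own.

\subsection{Necessity of the exceptional set}

\begin{proposition}\label{prop:ex.mon}
There are a potential $W$ satisfying Assumption~\ref{asm:mon} and a sequence $\la_n \to +\infty$ such that
\begin{equation*}
\frac{N(\la_n)}{B(\la_n)} \to 2, \qquad \frac{N(\la_n)}{M(\la_n)} \to +\infty.
\end{equation*}
In particular, the factor $m_+/m_- + m_-/m_+$ in \eqref{eq:mon} cannot be omitted.
\end{proposition}

\begin{proof}
Starting from $a_1 := 0$, define
\begin{equation*}
K_n := e^{(n+1)(a_n+n+1)}, \quad \eta_n := \frac{1}{nK_n^2}, \quad a_{n+1} := a_n + \frac{n}{\eta_n}, \quad \la_n := n - \eta_n .
\end{equation*}
Let $W(x) := |x|$ for $x < 0$ and $W := n$ on $[a_n,a_{n+1})$. Then
\begin{equation*}
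\la_n - W \le -\eta_n - \chi_{(-\infty,a_n)} + (n+1)\chi_{(-n-1,a_n)} .
\end{equation*}
Let $x < c < y$. If $x \ge a_n$, then $k_{\la_n}(x,y) \le e^{-\eta_n(y-x)}$. Otherwise $x < c' := \min\{c,a_n\}$ and $k_{\la_n}(x,y) \le K_n e^{-(c'-x)} e^{-\eta_n(y-c)}$. By \eqref{eq:B.k},
\begin{equation*}
B(\la_n)^2 \le \frac{1}{4\eta_n^2} + \frac{K_n^2}{4\eta_n} = \frac{1 + 1/n}{4\eta_n^2}.
\end{equation*}
On the other hand, with $\ell := n/\eta_n$ and $v := \ell^{-1/2}\chi_{(a_n,a_{n+1})}$,
\begin{equation*}
N(\la_n) \ge \langle T_{k_{\la_n}} v, v \rangle = \int_0^\ell \Big(1 - \frac t\ell\Big) e^{-\eta_n t} \dd t \ge \frac{1}{\eta_n} - \frac{1}{\ell\eta_n^2} = \frac{1 - 1/n}{\eta_n}.
\end{equation*}
Since $N \le 2B$, the first limit follows.

For the second, at $\la = \la_n$ with $n$ large we have $x_- = -\la_n$ and $x_+ = a_n$. Hence $F \le n(a_n+n)$, $m_- \le a_n + n + 1$ and $m_+ \le a_n + n + 1/(2\eta_n) \le 1/\eta_n$. It follows that $m_- e^{2F} \le K_n^2$, and so $M(\la_n)^2 \le K_n^2/\eta_n = 1/(n\eta_n^2)$.
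\end{proof}

\subsection{Optimality of the remainder in Theorem~\ref{thm:gen}}

\begin{proposition}\label{prop:ex.even}
There is an even potential $0 \le W \in L^\infty_\loc(\R)$, divergent at infinity, such that $\limsup_{\la \to +\infty} N(\la)/B(\la) > 1$ and
\begin{equation}\label{eq:sharp}
\Big( \frac{N(\la)}{B(\la)} - 1 \Big) \exp\Big( \frac{L(\la)}{\log L(\la)} \Big) \to +\infty
\end{equation}
as $\la \to +\infty$ in a set of infinite measure. Thus \eqref{eq:intro.gen} and \eqref{eq:gen.2} fail for $\eps = 0$.
\end{proposition}

\begin{proof}
\emph{Construction.} Let $\ell_n := 100^n$, $b_0 := 0$ and $b_n := b_{n-1} + 3\ell_n + 2$. Divide $[b_{n-1},b_n)$ into five consecutive intervals of lengths $1, \ell_n, \ell_n, \ell_n, 1$. On these let $W$ take the values
\begin{equation*}
h_n, \quad 3n-1, \quad 3n+1, \quad 3n-1, \quad h_n,
\end{equation*}
where $h_n \ge 3n$ is chosen below, and extend $W$ evenly. Throughout the proof $\la = 3n + \delta$ with $0 \le \delta \le \frac12$, and implicit constants are independent of $n$ and $\delta$.

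Let $Z_n$ be the union of the two open unit intervals carrying the value $h_n$ and of their mirror images. We have $\la - W \le -1 + (3n+2)\chi_{[-b_n,b_n]} - h_n\chi_{Z_n}$, so
\begin{equation*}
k_\la(x,y) \le \exp\big( 2(3n+2)b_n - (y-x) - h_n |(x,y) \cap Z_n| \big), \quad x < y.
\end{equation*}
The right-hand side depends neither on $\delta$ nor on $h_m$ with $m \ne n$. Let $P_n$ be the set of pairs $x < y$ for which the interval $(x,y)$ meets $Z_n$. On $P_n$ we have $x < b_n$ and $y > -b_n$, so $e^{-2(y-x)}$ is integrable there. By dominated convergence we can fix $h_n$ so large that $\iint_{P_n} k_\la^2 \le 1$.

\emph{The constant $B$.} For an interval $I$, let $\beta(I)$ be the supremum in \eqref{eq:B.k} with $x$ and $y$ restricted to $I$. If $x < c < y$ and the pair is not in $P_n$, then $x$, $c$ and $y$ lie in one component of $\R \setminus Z_n$. Therefore
\begin{equation}\label{eq:components}
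\max_I \beta(I) \le B(\la)^2 \le \max_I \beta(I) + 1,
\end{equation}
where $I$ runs through the five components. For the two half-lines, $\beta(I) \le \frac14$. For $I = [-b_{n-1},b_{n-1}]$,
\begin{equation*}
\int_I \max\{\la - W, 0\} \le 2\sum_{m<n} 4\ell_m \cdot 5(n-m) \le 40\ell_n \sum_{j \ge 1} \frac{j}{100^j} < \frac{\ell_n}{2},
\end{equation*}
so that $\beta(I) \le b_{n-1}^2 e^{\ell_n} \le \ell_n^2 e^{\ell_n}$.

The remaining components are $J := [b_{n-1}+1, b_n-1]$ and $-J$, and $\beta(-J) = \beta(J)$. Write $\ell := \ell_n$. Translate $J$ to $[0,3\ell]$ and let $\varphi$ be the translate of $f_\la$, normalised by $\varphi(0) = 0$. It is piecewise linear with slopes $1+\delta$, $\delta-1$, $1+\delta$, and
\begin{equation*}
0 \le \varphi \le \varphi(3\ell) = (1+3\delta)\ell =: H, \qquad \varphi(2\ell) = 2\delta\ell, \qquad \varphi(3\ell - x) = H - \varphi(x).
\end{equation*}
Put $u(c) := \int_0^c e^{-2\varphi}$ and $v(c) := \int_c^{3\ell} e^{2\varphi}$. All slopes have modulus in $[\frac12,\frac32]$. Hence $u(c) \approx 1$ for $c \ge 1$ and $v(c) \approx e^{2H}$ for $c \le 3\ell - 1$. So $\beta(J) = \max uv \approx e^{2H} \ge e^{2\ell}$. For large $n$ this exceeds the contributions of the other components, and \eqref{eq:components} gives
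\begin{equation}\label{eq:B.ex}
B(\la)^2 \le \beta(J) + 1, \qquad \log B(\la) = (1+3\delta)\ell + \BigO(1).
\end{equation}

\emph{The norm $N$.} The product $uv$ is symmetric about $3\ell/2$, so it attains its maximum at some $c \le 3\ell/2$. In the translated variable, the function $e^{\varphi}\chi_{(c,3\ell)}$ has squared norm $v(c)$. Its image under the resolvent equals $e^{-\varphi(x)} v(\max\{x,c\})$ on $[0,3\ell]$. Consequently
\begin{equation*}
N(\la)^2 - \beta(J) \ge \frac{1}{v(c)} \int_{2\ell}^{2\ell+1} e^{-2\varphi(x)} v(x)^2 \dd x \gtrsim e^{2H - 4\delta\ell} \ge e^{2\ell}.
\end{equation*}
Together with \eqref{eq:B.ex} and $N \le 2B$, this shows that for large $n$
\begin{equation}\label{eq:gap}
\frac{N(\la)}{B(\la)} - 1 \ge \frac{N(\la)^2 - B(\la)^2}{3B(\la)^2} \gtrsim e^{-4\delta\ell}.
\end{equation}
The choice $\delta = 0$ proves the first claim.

Now let $\frac{1}{20n} \le \delta \le \frac{1}{10n}$. The corresponding values of $\la$, $n \in \N$, form a set of infinite measure. By convexity and \eqref{eq:B.ex},
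\begin{equation*}
L(\la) \ge \frac{\log B(3n+\delta) - \log B(3n)}{\delta} = 3\ell - \BigO(n) \ge 2\ell
\end{equation*}
for large $n$. Since $2/\log 100 > 0.43$, we get $L(\la)/\log L(\la) \ge 0.43\,\ell/n$ for large $n$, whereas $4\delta\ell \le 0.4\,\ell/n$. As $\ell_n/n \to +\infty$, \eqref{eq:gap} implies \eqref{eq:sharp}.
\end{proof}

\end{document}
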